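\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\capR}{\mathrm{cap}_{\mathrm{Rob}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Isoperimetric monotonicity and optimal bounds for the Robin capacities of a boundary patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of a small Robin patch with admittance $k$ on an otherwise insulating boundary is measured by its Robin capacity, which passes from $k$ times the area to the electrostatic capacity as $k$ grows. We prove that this transition obeys a sharp isoperimetric law, in two and three dimensions. For any flat patch which is not a disk, the radius of the disk with the same Robin capacity is a strictly increasing function of $k$. In particular, among patches of given electrostatic capacity, the disk uniquely maximizes the Robin capacity at every admittance. In three dimensions we deduce the exact range of the Robin capacity at one admittance, given its value at another. The main tool is a capacitary version of Baernstein's star function, which we prove to be subharmonic. No regularity or connectedness of the patch is needed.
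\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent When the boundary condition of an elliptic problem is altered near a point, the solution changes, to leading order, by a multiple of a Green's function. The multiplier is a kind of capacity. It carries all the geometric information that a first-order measurement can reveal, or that a first-order design method can exploit. It is therefore important to know which values it can take.

The model situation is the following. Let $\omega\subset\R^2$ be a bounded open set, let $k>0$, and let $v$ be the decaying solution to
\begin{equation}\label{model}
\Delta v=0\ \text{ in }\R^2\times(0,\infty),\qquad \frac{\partial v}{\partial n}+kv=k\ \text{ on }\omega,\qquad \frac{\partial v}{\partial n}=0\ \text{ on }\R^2\setminus\omega .
\end{equation}
The total flux $C(\omega,k)=k\int_\omega(1-v)$ is the Robin-Neumann capacity of $\omega$. It is equivalent to $k|\omega|$ as $k\to0$, and it tends to the electrostatic capacity $C(\omega,\infty)$ as $k\to\infty$.
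\medskip

\noindent\textbf{Volumic inhomogeneities.} For a small conductivity inclusion, the corresponding object is the polarization tensor. The optimal bounds for this tensor are what turns the asymptotic formula into size estimates \cite{CV}, and the extremal shapes were identified in \cite{KM}.
\medskip

\noindent\textbf{Robin patches.} Building on \cite{BDV}, Bonnetier, Dapogny and Moskalenko \cite{BDM} obtained general asymptotic formulas for Robin patches inside a Neumann or a Dirichlet boundary. They compared the resulting Robin capacities with the area and with the classical capacities, up to unspecified constants, and raised the question of the transition between these regimes. The quantity $C(\omega,k)$ also governs narrow escape and diffusive capture problems, where it is called the reactive capacitance \cite{GW,LBGHW}. Grebenkov and Maurette \cite{GM} studied its dependence on the shape numerically, and derived bounds from its spectral representation.

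One sharp bound is classical: by symmetrization \cite{PS}, the disk \emph{minimizes} $C(\omega,k)$ for given area. Since symmetrization preserves the area, it compares the admittance $k$ with the admittance $0$. We know of no earlier sharp isoperimetric comparison with another positive admittance, or with $k=\infty$.
\medskip

\noindent\textbf{Contents of this article.} We establish all these comparisons at once. Let $D_R$ be the disk of radius $R$, and define $R^N(\omega,k)$ by $C(D_{R^N},k)=C(\omega,k)$. Our main result, Theorem~\ref{main}, states that
\[
k\longmapsto R^N(\omega,k)\quad\text{is strictly increasing on }[0,\infty],\text{ unless $\omega$ is a disk.}
\]
Thus the disk \emph{maximizes} $C(\omega,k)$ when the capacity at any larger admittance is prescribed. This yields the exact set of attainable pairs of Robin capacities (Corollary~\ref{range}). Theorem~\ref{main} also holds in two dimensions, and it has a simpler companion for patches inside a Dirichlet boundary (Theorem~\ref{dir}).

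Monotone equivalent radii go back to the work of Kohler-Jobin and Hersch on torsion problems \cite{KJ,He}. For the homogeneous logarithmic and Riesz capacities, comparisons at fixed capacity are the subject of a conjecture of P\'olya and Szeg\H o; see the recent papers \cite{CL,De}. Our proof borrows from Baernstein \cite{Ba} the idea of a subharmonic maximal function. The difference is that we maximize over equilibrium measures of given mass, instead of sets of given area. The isoperimetric inequality is then replaced by a lower bound on the edge singularity of an equilibrium potential (Lemma~\ref{edge}). That lemma is an infinitesimal form, for arbitrary shapes, of the Minkowski addition of level sets used by Borell \cite{Bo} for convex bodies. It is also a relative of the inequalities of \cite{AM} for solid conductors.
\medskip

\noindent\textbf{Organization of the article.} Section~\ref{s2} contains the definitions and Section~\ref{s3} the statements. The capacitary star function is studied in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} contain the proofs for patches in a Neumann and in a Dirichlet boundary, respectively.

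\section{Setting of the problem and preliminaries}\label{s2}

\noindent This section defines the two Robin capacities of a flat patch and their equivalent radii, and collects their elementary properties.

\subsection{Potentials}
Let $d=2$ or $3$. We write $X=(x,y)\in\R^{d-1}\times\R$ and identify $x$ with $(x,0)$. A \emph{patch} is a nonempty bounded open subset of $\R^{d-1}$. We call $D_R=\{|x|<R\}$ and its translates disks, even when $d=2$. Let $N(X)=1/(2\pi|X|)$ if $d=3$ and $N(X)=-\frac1\pi\log|X|$ if $d=2$. The potential and the energy of a measure or density $\sigma$ on $\R^{d-1}$ are
\[
U^\sigma(X)=\int N(X-z)\dd\sigma(z),\qquad I(\sigma)=\int U^\sigma\dd\sigma .
\]
If $P_y$ denotes convolution with the Poisson kernel, then for $y>0$
\[
U^\sigma(\cdot,y)=P_y\big(U^\sigma(\cdot,0)\big)=U^{P_y\sigma}(\cdot,0),\qquad -\partial_yU^\sigma(\cdot,y)=P_y\sigma .
\]
We shall often use the following consequence. Let $\sigma\ge0$ be a bounded density with compact support, and suppose that $U^\sigma+\sigma/k\le W$ a.e.\ on $\R^{d-1}$ for some constant $W$. Applying $P_y$ shows that $p=W-U^\sigma$ satisfies
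\begin{equation}\label{gron}
\partial_yp\le kp\quad\text{for }y>0,\qquad\text{hence}\qquad p(x,y)\le e^{ky}p(x,0).
\end{equation}

When $d=3$, we need some classical facts \cite{La}. The energy is a nonnegative quadratic form. Every compact set $K\subset\R^2$ carries an equilibrium measure $\mu_K\ge0$, whose mass we denote by $c(K)$. Its potential $u_K$ is lower semicontinuous, is at most $1$, increases with $K$, and equals $1$ on $K$ outside a polar set. Polar sets are negligible for the Lebesgue measure of $\R^2$ and for every measure with bounded potential.

For $K=\overline{D_r}$ we write $\mu_r$ and $u_r$. Then $\mu_r=\frac2\pi(r^2-|x|^2)^{-1/2}\dd x$ on $D_r$. This measure has mass $4r$ and Fourier transform $4\sin(r|\kappa|)/|\kappa|$. For $0<t<1$, the set $S_t=\{u_1\ge t\}$ is the solid spheroid with horizontal semi-axes $1/\sin(\pi t/2)$ and vertical semi-axis $\cot(\pi t/2)$, and $\nabla u_1\neq0$ on $\partial S_t$.

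\subsection{The Robin-Neumann capacity}
For a patch $\omega$ and $0<k\le\infty$, let
\begin{equation}\label{defW}
W(\omega,k)=\inf\Big\{I(\sigma)+\frac1k\|\sigma\|_{L^2}^2\ :\ \sigma\in L^2(\omega),\ \sigma\ge0,\ \int\sigma=1\Big\}.
\end{equation}

\begin{lemma}\label{basicN}
For $k<\infty$, problem \eqref{defW} has a unique minimizer $\sigma$. It is bounded and, with $W=W(\omega,k)$,
\begin{equation}\label{EL}
U^\sigma<W\ \text{ in }\R^d,\qquad \sigma=k(W-U^\sigma)\mathbf 1_\omega .
\end{equation}
The function $W(\omega,\cdot)$ is of class $C^1$, and $k\,\partial_kW=I(\sigma)-W<0$. Moreover $kW\to1/|\omega|$ as $k\to0$, and $W\to W(\omega,\infty)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The form $I$ is bounded on $L^2(\omega)$ and nonnegative on functions of mean zero. The problem is therefore strongly convex, and its unique minimizer depends continuously on $k$. This gives $\partial_kW=-\|\sigma\|_{L^2}^2/k^2$. The two limits are read off from \eqref{defW}.

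The optimality condition is $\sigma=k(c-U^\sigma)_+$ on $\omega$, and integration against $\sigma$ gives $c=W$. As $U^\sigma$ is bounded below on $\omega$, the density $\sigma$ is bounded and $U^\sigma$ is continuous. We have $U^\sigma\le W$ on the support of $\sigma$. By the maximum principle this holds everywhere, and strictly for $y\ne0$. Strictness for $y=0$ follows from \eqref{gron}.
\end{proof}

When $d=3$, the function $U^\sigma/W$ solves \eqref{model}, so that $C(\omega,k)=1/W(\omega,k)$. We use the same formula for $k=\infty$.

\subsection{The Robin-Dirichlet capacity}
Let $\Lambda=(-\Delta_x)^{1/2}$, and let $\widetilde H^{1/2}(\omega)$ be the closure of $C_c^\infty(\omega)$ in $H^{1/2}(\R^{d-1})$. For $0\le k<\infty$, the half-space version of the Robin-Dirichlet capacity of \cite{BDM} is
\begin{equation}\label{defE}
E(\omega,k)=\max_{\xi\in\widetilde H^{1/2}(\omega)}J(\xi),\qquad J(\xi)=2\int\xi-\langle\Lambda\xi,\xi\rangle-k\|\xi\|_{L^2}^2 .
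\end{equation}
The value $E(\omega,0)$ corresponds to the Neumann capacity of \cite{BDV}. If $\xi$ is the maximizer, then $E=\int\xi=\langle\Lambda\xi,\xi\rangle+k\|\xi\|^2_{L^2}$. As before, $E$ is of class $C^1$ in $k$, with $\partial_kE=-\|\xi\|^2_{L^2}$, and $kE\to|\omega|$ as $k\to\infty$.

\subsection{Equivalent radii}
Scaling gives $E(D_R,k)=R^dE(D_1,kR)$ and
\begin{equation}\label{scal}
W(D_R,k)=\frac{W(D_1,kR)}{R}\quad(d=3),\qquad W(D_R,k)=W(D_1,kR)-\frac1\pi\log R\quad(d=2).
\end{equation}
Hence $\partial_RW(D_R,k)<0$ and $R\,\partial_RE(D_R,k)\ge(d-1)E(D_R,k)$. There are thus unique radii $R^N(\omega,k)$ and $R^D(\omega,k)$ such that
\[
W(D_{R^N},k)=W(\omega,k),\qquad E(D_{R^D},k)=E(\omega,k).
\]
We let $R^N(\omega,0)=R^D(\omega,\infty)$ be the radius of the disk of measure $|\omega|$. Comparing $\omega$ with fixed disks in the above limits shows that both radii are continuous on $[0,\infty]$.

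Let $\sigma_R$ and $\xi_R$ be the optimizers for $(D_R,k)$. By the implicit function theorem, for $0<k<\infty$,
\begin{equation}\label{der}
\partial_kR^N=\frac{I(\sigma_R)-I(\sigma)}{k\,|\partial_RW(D_R,k)|}\bigg|_{R=R^N},\qquad
\partial_kR^D=\frac{\|\xi_R\|_{L^2}^2-\|\xi\|_{L^2}^2}{\partial_RE(D_R,k)}\bigg|_{R=R^D}.
\end{equation}

\section{Statement of the main results}\label{s3}

\noindent We first state the results for flat patches, then their meaning in a bounded domain. Throughout, ``$\omega$ is a disk'' is understood up to a set of Lebesgue measure zero.

\subsection{Robin patches in a Neumann boundary}

\begin{theorem}\label{main}
Let $d=2$ or $3$, and let $\omega$ be a patch. If $\omega$ is a disk, $R^N(\omega,\cdot)$ is constant. Otherwise $\partial_kR^N(\omega,k)>0$ for all $k\in(0,\infty)$.
\end{theorem}

This is a consequence of the following sharp energy inequality, in which the patch no longer appears.

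\begin{theorem}\label{energy}
Let $d=2$ or $3$, and $k,R\in(0,\infty)$. Let $\sigma$ be a bounded probability density with compact support in $\R^{d-1}$, such that
\[
U^\sigma+\sigma/k\le W(D_R,k)\quad\text{a.e.\ on }\R^{d-1}.
\]
Then $I(\sigma)\le I(\sigma_R)$, with equality only if $\sigma$ is a translate of $\sigma_R$.
\end{theorem}

The next statement describes exactly what one Robin capacity says about another.

\begin{corollary}\label{range}
Let $d=3$, $0<k_1<k_2\le\infty$ and $R>0$. As $\omega$ ranges over the patches with $C(\omega,k_2)=C(D_R,k_2)$, the values of $C(\omega,k_1)$ fill exactly the interval
\[
\Big(\ \frac{k_1}{k_2}\,C(D_R,k_2)\ ,\ \ C(D_R,k_1)\ \Big].
\]
The upper endpoint is attained only by disks.
\end{corollary}

In particular, a patch of area $\pi a^2$ and electrostatic capacity $C(\omega,\infty)=4b$ satisfies
\[
C(D_a,k)\ \le\ C(\omega,k)\ \le\ C(D_b,k)\qquad\text{for every }k>0,
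\]
where the first inequality is the classical one.

\subsection{Robin patches in a Dirichlet boundary}

\begin{theorem}\label{dir}
Let $d=2$ or $3$, and let $\omega$ be a patch. Then $\partial_kR^D(\omega,k)\ge0$ on $(0,\infty)$, and the inequality is strict unless $\omega$ is a disk.
\end{theorem}

This is the half-Laplacian analogue of the theorem of Kohler-Jobin \cite{KJ}. It follows from established symmetrization techniques, and we claim no priority for it. We include it because, together with Theorem~\ref{main}, it orders the half-space versions of all the measures of smallness of \cite{BDM,BDV} in a single monotone chain:
\[
R^D(\omega,0)\le R^D(\omega,k)\le R^D(\omega,\infty)=R^N(\omega,0)\le R^N(\omega,k')\le R^N(\omega,\infty).
\]

\subsection{Small patches on the boundary of a bounded domain}
Let $\Omega\subset\R^d$ be a smooth bounded domain with a smooth positive conductivity $\gamma$. Its boundary is divided into nonempty open regions $\Gamma_D$ and $\Gamma_N$, which bear homogeneous Dirichlet and Neumann conditions. Let $G$ be the Green's function of this problem, and $u_0$ the potential created by a smooth source.

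Let $u_\e$ be the potential obtained by imposing $\gamma\partial_nu_\e+k_\e u_\e=0$ on a nonempty open set $\omega_\e\Subset\Gamma_N$. Let $\chi_\e$ solve the same problem with no source and with $\gamma\partial_n\chi_\e+k_\e\chi_\e=k_\e$ on $\omega_\e$. Following \cite{BDM}, set $\capR^N(\omega_\e,k_\e)=k_\e\int_{\omega_\e}(1-\chi_\e)$.

\begin{proposition}\label{bdd}
Assume that the sets $\omega_\e$ shrink to a point $x_0\in\Gamma_N$, and let $k_\e>0$ be arbitrary. Let $\gamma_0=\gamma(x_0)$, and let $\hat\omega_\e$ be the projection of $\omega_\e$ on the tangent hyperplane at $x_0$. Then, for $x\in\Omega$,
\[
\capR^N(\omega_\e,k_\e)=\frac{\gamma_0\,(1+o(1))}{W(\hat\omega_\e,k_\e/\gamma_0)},\qquad
u_\e(x)=u_0(x)-\frac{\gamma_0\,u_0(x_0)G(x,x_0)+o(1)}{W(\hat\omega_\e,k_\e/\gamma_0)} .
\]
The remainders are uniform with respect to $k_\e$ and to the shape of $\omega_\e$.
\end{proposition}

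\begin{remark}\rm
Let $d=3$, and suppose that $x_0$ and $k_\e$ are known, with $u_0(x_0)\neq0$. One measurement then determines $R=R^N(\hat\omega_\e,k_\e/\gamma_0)$ up to a factor $1+o(1)$. By Theorem~\ref{main}, the Robin capacity of $\hat\omega_\e$ is at most that of $D_R$ at every lower admittance, and at least that of $D_R$ at every higher one. In particular $|\hat\omega_\e|\le\pi R^2$ and $C(\hat\omega_\e,\infty)\ge4R$. All these bounds are optimal.
\end{remark}

\begin{remark}\rm
By \eqref{defW}, $W(D_1,k)-1/(k|D_1|)$ is bounded. Hence \eqref{scal} shows that a Robin disk of radius $\e\to0$ has an effect comparable to that of a Dirichlet disk if and only if $k_\e\e$ (for $d=3$) or $k_\e\e|\log\e|$ (for $d=2$) stays away from $0$. The condition $k_\e|\omega_\e|^3\to\infty$ of \cite{BDM} is thus not optimal, as conjectured there.
\end{remark}

\section{The capacitary star function}\label{s4}

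\noindent In this section $d=3$, and $\mathcal A$ is the set of finite measures $\mu\ge0$ on $\R^2$ with $U^\mu\le1$. Given a bounded probability density $\sigma$ with compact support, we define for $r,y\ge0$
\begin{equation}\label{defT}
T(r,y)=\sup\Big\{\int U^\sigma(x,y)\dd\mu(x)\ :\ \mu\in\mathcal A,\ \mu(\R^2)\le4r\Big\}.
\end{equation}
Our aim is the following result.

\begin{theorem}\label{star}
The function $T$ is continuous on $[0,\infty)^2$, takes values in $[0,1]$, and is subharmonic in $(0,\infty)^2$.
\end{theorem}

\subsection{An obstacle problem}
Let $\lambda\in L^1\cap L^\infty(\R^2)$ be nonnegative, let $g=U^\lambda(\cdot,0)$, and set
\[
\Phi_\lambda(s)=\sup_{\mu\in\mathcal A}\int(g-s)\dd\mu,\qquad s>0.
\]
This function is convex and finite, and it is positive exactly when $s<\max g$. Note that
\begin{equation}\label{leg}
\Phi_{P_y\sigma}(s)=\sup_{r\ge0}\big(T(r,y)-4rs\big),\qquad\text{where }P_0\sigma=\sigma.
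\end{equation}

\begin{lemma}\label{obs}
For each $s>0$ there are a compact set $K_s\subset\R^2$ and a density $0\le\nu_s\le\lambda$, vanishing off $K_s$, such that $w_s=U^{\nu_s}$ satisfies $w_s\ge g-s$ on $\R^2$, with equality exactly on $K_s$. Moreover,
\begin{equation}\label{layer}
\Phi_\lambda(s)=\int\nu_s=\int(g-s)\dd\mu_{K_s},\qquad I(\lambda)=2\int_0^\infty\Phi_\lambda(s)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{0\le\eta\le\lambda\}$ is weakly compact in $L^1$, and $I(\eta)-2s\int\eta$ is convex and continuous on it. Let $\eta$ be a minimizer and $m(s)$ the minimum. Then $U^\eta\le s$ a.e.\ on $\{\eta>0\}$, and $U^\eta\ge s$ a.e.\ on $\{\eta<\lambda\}$. The function $U^\eta$ is continuous in $\R^3$ and vanishes at infinity, so $U^\eta\le s$ everywhere by the maximum principle. We take $\nu_s=\lambda-\eta$ and $K_s=\{x\in\R^2:U^\eta(x)=s\}$.

For $\mu\in\mathcal A$ we have $\int(g-s)\dd\mu\le\int w_s\dd\mu=\int U^\mu\nu_s\le\int\nu_s$, with equalities for $\mu=\mu_{K_s}$. This proves the first part of \eqref{layer}.

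Finally, $m$ is concave, $m(0^+)=0$, and $m'(s)=-2\int\eta=2\Phi_\lambda(s)-2\int\lambda$ for a.e.\ $s$. For $s>\max g$ we have $m(s)=I(\lambda)-2s\int\lambda$. Integration gives the second part.
\end{proof}

\subsection{A lower bound on the edge singularity}
If $u_K=1$ at every point of $K$, then $u_K$ is continuous in $\R^3$, because it is lower semicontinuous and at most $1$. The constant in the next lemma does not depend on $K$.

\begin{lemma}\label{edge}
Let $K\subset\R^2$ be a nonempty compact set such that $u=u_K$ equals $1$ everywhere on $K$. If $h$ is harmonic in $\R^3\setminus K$ and $h\ge|\nabla_xu|$ there, then
\[
\liminf_{|X|\to\infty}2\pi|X|\,h(X)\ge4 .
\]
\end{lemma}

\begin{proof}
In $\R^3\setminus K$ we have $0<u<1$, and we define
\[
\psi(X)=\max_{Z\in S_{u(X)}}\big(-Z\cdot\nabla u(X)\big)
=\Big(\frac{|\nabla_xu|^2}{\sin^2(\pi u/2)}+\cot^2(\pi u/2)\,|\partial_yu|^2\Big)^{1/2}.
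\]
At infinity $\psi\sim\frac2\pi|\nabla u|/u$, so that $2\pi|X|\psi\to4$. It suffices to prove that $\psi\le h$.
\smallskip

\noindent\textit{Step 1: $\psi$ is subharmonic in $\R^3\setminus K$.}
Since $\psi$ is continuous, it is enough to find, near each point $X_0$, a smooth function $\psi_0\le\psi$ with $\psi_0(X_0)=\psi(X_0)$ and $\Delta\psi_0(X_0)=0$. If $\nabla u(X_0)=0$, take $\psi_0=0$.

Otherwise, let $Z_0$ realize the maximum. Then $u_1(Z_0)=u(X_0)$, and $\nabla u(X_0)=\alpha\nabla u_1(Z_0)$ for some $\alpha>0$. The implicit function theorem gives a smooth function $\beta$, with $\beta(X_0)=0$, such that
\[
Z(X)=Z_0+\alpha(X-X_0)+\beta(X)\nabla u_1(Z_0)\qquad\text{satisfies}\qquad u_1(Z(X))=u(X).
\]
Differentiating this identity gives $\nabla\beta(X_0)=0$. Taking its Laplacian gives $\Delta\beta(X_0)=0$, since $u$ and $u_1$ are harmonic. So at $X_0$ we have $\nabla Z=\alpha\,\mathrm{Id}$ and $\Delta Z=0$. The function $\psi_0=-Z\cdot\nabla u$ lies below $\psi$, touches it at $X_0$, and satisfies $\Delta\psi_0(X_0)=-2\alpha\Delta u(X_0)=0$.
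\smallskip

\noindent\textit{Step 2: Behavior near $K$.}
Fix $\e>0$. The function $f=(\psi-(1+\e)h)_+$ is continuous and subharmonic off $K$, and it vanishes at infinity. Choose $\rho>0$ such that $1/\sin(\pi u/2)\le1+\e$ within distance $2\rho$ of $K$. In that region $f\le M(1-u)|\partial_yu|$ for some constant $M$. In particular $f=0$ at its points with $y=0$. Increasing $M$, we get for $0<\delta<\rho$
\[
f(\cdot,\delta)\le M\big(1-u(\cdot,\delta)\big)P_\delta\mu_K+M\mathbf 1_F,\qquad F=\{x\in\R^2:\operatorname{dist}(x,K)\ge\rho\}.
\]
The first term on the right has $L^1$ norm $M\int(1-u(x,2\delta))\dd\mu_K(x)$, which tends to $0$ with $\delta$.

As $f$ is bounded and subharmonic in $\{y\ge\delta\}$, we have $f(\cdot,y+\delta)\le P_yf(\cdot,\delta)$. Letting $\delta\to0$ gives $f(\cdot,y)\le MP_y\mathbf 1_F$ for $y>0$, and the same argument applies below the plane. Hence $f$ tends to $0$ at every point of $K$, and $f\equiv0$ by the maximum principle. We conclude by letting $\e\to0$.
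\end{proof}

\subsection{A second-order inequality}

\begin{lemma}\label{second}
In the setting of Lemma~\ref{obs}, assume that $g$ is smooth and write $\Phi=\Phi_\lambda$. Let $s>0$ be such that $K=K_s$ has $c(K)>0$. Assume that for some $B>0$ and all small $\delta>0$,
\begin{equation}\label{hypB}
\Phi(s-\delta)\le\Phi(s)+\delta\,c(K)+\tfrac12B\delta^2 .
\end{equation}
Then $B\int(-\Delta g)\dd\mu_K\ge16$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_K$, $u=u_K$, $w=w_s$. On $\R^2$ set $\zeta=w-g+s=s-U^{\lambda-\nu_s}$. This function is continuous and nonnegative, vanishes exactly on $K$, and tends to $s$ at infinity.
\smallskip

\noindent\textit{Step 1: $u=1$ at every point of $K$.}
For small $\delta$, the set $K'=\{x\in\R^2:\zeta\le\frac\delta2(1-u)\}$ is compact and contains $K$. Let $\mu'$ and $u'$ be its equilibrium measure and potential. By reciprocity, $\int w\dd\mu'=\Phi(s)$ and $\int u\dd\mu'=c(K)$. Therefore
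\[
\Phi(s-\delta)\ge\int(w-\zeta+\delta)\dd\mu'\ge\Phi(s)+\delta\,c(K')-\frac\delta2\big(c(K')-c(K)\big).
\]
With \eqref{hypB}, this gives $I(\mu'-\mu)=c(K')-c(K)\le B\delta$.

Let $x_0\in K$, and let $\tau_\rho$ be the uniform probability measure on the disk of center $x_0$ and radius $\rho$. Then $I(\tau_\rho)\le1/(\pi\rho)$. We have $u'-u\ge1-u-2\zeta/\delta$ a.e.\ on $\R^2$: indeed $u'=1$ a.e.\ on $K'$, and the right-hand side is negative off $K'$. The Cauchy-Schwarz inequality for $I$ now yields
\begin{equation}\label{reg}
\int(1-u)\dd\tau_\rho-\frac2\delta\int\zeta\dd\tau_\rho\ \le\ \Big(\frac{B\delta}{\pi\rho}\Big)^{1/2}.
\end{equation}
As $\rho\to0$, we have $\int u\dd\tau_\rho=\int U^{\tau_\rho}\dd\mu\to u(x_0)$ by dominated convergence, since $U^{\tau_\rho}(x)\le C/|x-x_0|$. Next, $\zeta(x_0)=0$ gives
\[
P_y\zeta(x_0)=\int_0^yP_t(\lambda-\nu_s)(x_0)\dd t\le y\|\lambda\|_{L^\infty}.
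\]
Dividing by $y$ and letting $y\to0$, we find $\int\zeta(x)|x-x_0|^{-3}\dd x<\infty$. Hence $\int\zeta\dd\tau_\rho=o(\rho)$.

Take $\rho=L\delta$ in \eqref{reg} and let $\delta\to0$. We obtain $1-u(x_0)\le(B/\pi L)^{1/2}$ for every $L>0$, so $u(x_0)=1$.
\smallskip

\noindent\textit{Step 2: We construct two nonnegative harmonic functions.}
By Step 1, every point of $K$ is regular for the Dirichlet problem in the connected set $\R^3\setminus K$. For $f\in C(K)$, let $H[f]$ be the solution with data $f$ which vanishes at infinity. Recall that $2\pi|X|H[f](X)\to\int f\dd\mu$ as $|X|\to\infty$ \cite{La}. We have $u=H[1]$ and $w=H[g-s]$.

Let $z\in\R^2$ and $0\le\delta<s$. The function $w_{s-\delta}(\cdot+z)$ is continuous, nonnegative and superharmonic, and it is at least $g(\cdot+z)-s+\delta$ on $K$. It therefore dominates $H[g(\cdot+z)-s]+\delta u$. With the notation
\[
e_\delta=w_{s-\delta}-w-\delta u,\qquad q(X,z)=w(X+z)-H[g(\cdot+z)-s](X),
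\]
this reads
\begin{equation}\label{three}
e_\delta(X+z)+q(X,z)+\delta\big(u(X+z)-u(X)\big)\ge0 .
\end{equation}

Taking $\delta=0$ shows that $q\ge0$. For $X\notin K$, the function $q(X,\cdot)$ is smooth near $0$ and vanishes at $0$. Its Hessian at $0$ is thus nonnegative, with trace
\[
h_2=\Delta_xw-H[\Delta g].
\]
Hence $h_2\geq 0$, and $q(X,z)\le\frac12h_2(X)|z|^2+o(|z|^2)$. The function $h_2$ is harmonic off $K$, and $2\pi|X|h_2\to m_2:=\int(-\Delta g)\dd\mu$ at infinity.

Taking $z=0$ shows that $e_\delta\ge0$. In particular $w_{s-\delta}\ge w$, which implies $K_{s-\delta}\subset\{\zeta\le\delta\}$. So $e_\delta$ is harmonic off the compact sets $\{\zeta\le\delta\}$, which decrease to $K$. By \eqref{layer} and \eqref{hypB}, the mean of $2e_\delta/\delta^2$ over any large sphere $|X|=\rho$ is at most $B/(2\pi\rho)$. By Harnack's inequality, along a sequence $\delta\to0$, the functions $2e_\delta/\delta^2$ converge locally uniformly in $\R^3\setminus K$ to a harmonic function $h_1\ge0$. Its spherical means obey the same bound.
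\smallskip

\noindent\textit{Step 3: Conclusion.}
Replace $z$ by $\delta z$ in \eqref{three}, multiply by $2/\delta^2$, and pass to the limit:
\[
h_1+2z\cdot\nabla_xu+|z|^2h_2\ge0\quad\text{in }\R^3\setminus K,\ \text{ for all }z\in\R^2.
\]
Thus $|\nabla_xu|\le\frac12(h_1/t+th_2)$ for every $t>0$. Applying Lemma~\ref{edge} and averaging over large spheres, we get $B/t+tm_2\ge8$. The choice $t=B/4$ gives $Bm_2\ge16$.
\end{proof}

\subsection{Proof of Theorem~\ref{star}}
For $\mu\in\mathcal A$ we have $\int U^\sigma(\cdot,y)\dd\mu=\int U^\mu(\cdot,y)\,\sigma\le1$, so $0\le T\le1$. As a function of $r$, $T$ is nondecreasing, concave and at most $4r\max U^\sigma$. It is therefore Lipschitz in $r$, uniformly in $y$. Since $U^\sigma$ is uniformly continuous, $T$ is continuous.

Moreover $T$ is convex in $y$. Indeed, the constraints in \eqref{defT} are translation invariant, the function $(z,y)\mapsto\int U^\sigma(x+z,y)\dd\mu(x)$ is bounded and harmonic, and the supremum of such a function over $z$ is convex in $y$.

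Let $\varphi$ be a $C^2$ function touching $T$ from above at $(r_0,y_0)\in(0,\infty)^2$. We must show that $\varphi_{rr}+\varphi_{yy}\ge0$ at this point. By convexity $\varphi_{yy}\ge0$. It thus suffices to prove that $\varphi_{rr}<-A<0$ implies $\varphi_{yy}\ge A$.

Set $s=\varphi_r(r_0,y_0)/4$. For $r$ near $r_0$,
\[
T(r,y_0)\le T(r_0,y_0)+4s(r-r_0)-\tfrac12A(r-r_0)^2 ,
\]
and $s>0$ because $T$ is nondecreasing in $r$. Take $\lambda=P_{y_0}\sigma$, so that $g=U^\sigma(\cdot,y_0)$ is smooth, and let $\Phi=\Phi_\lambda$, $K=K_s$. By concavity, when $|\delta|$ is small the supremum in \eqref{leg} defining $\Phi(s-\delta)$ is attained near $r_0$. Consequently
\[
\Phi(s)=T(r_0,y_0)-4r_0s,\qquad \Phi(s-\delta)\le\Phi(s)+4r_0\delta+8\delta^2/A .
\]
On the other hand, testing with $\mu_K$ gives $\Phi(s-\delta)\ge\Phi(s)+\delta\,c(K)$ for both signs of $\delta$. Hence $c(K)=4r_0$, and \eqref{layer} gives $\int g\dd\mu_K=T(r_0,y_0)$. Also, \eqref{hypB} holds with $B=16/A$.

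Finally $\varphi(r_0,y)\ge T(r_0,y)\ge\int U^\sigma(\cdot,y)\dd\mu_K$ for $y$ near $y_0$, with equality at $y_0$. By Lemma~\ref{second},
\[
\varphi_{yy}(r_0,y_0)\ge\int\partial_y^2U^\sigma(\cdot,y_0)\dd\mu_K=\int(-\Delta g)\dd\mu_K\ge A .
\]
This completes the proof. \qed

\section{Proofs of the results about patches in a Neumann boundary}\label{s5}

\noindent We prove Theorem~\ref{energy} in each dimension, then derive its consequences. In the first two subsections $W=W(D_R,k)$.

\subsection{Proof of Theorem~\ref{energy} when $d=3$}

\noindent\textit{Step 1: Comparison with the disk.}
Let $T$ be given by \eqref{defT}, and set
\[
V(r,y)=\int U^{\sigma_R}(x,y)\dd\mu_r(x).
\]
This function is continuous on $[0,\infty)^2$, with values in $[0,1]$. It is harmonic in $(0,\infty)^2$, because Fourier transformation writes it as a superposition of the functions $e^{-y|\kappa|}\sin(r|\kappa|)$.

We have $V(0,y)=0=T(0,y)$. For $r\ge R$ we have $V(r,0)=\int u_r\sigma_R=1\ge T(r,0)$. For $r<R$, \eqref{EL} gives
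\[
\partial_yV(r,0^+)=-\int\sigma_R\dd\mu_r=k\big(V(r,0)-4rW\big).
\]
On the other hand, integrating \eqref{gron} against the measures in \eqref{defT} gives
\[
T(r,0)\le e^{-ky}T(r,y)+(1-e^{-ky})\,4rW .
\]
So $Z=T-V$ satisfies
\begin{equation}\label{bc}
\liminf_{y\to0}\frac{Z(r,y)-Z(r,0)}y\ge kZ(r,0),\qquad0<r<R.
\end{equation}

By Theorem~\ref{star}, $Z$ is bounded and subharmonic. By the Phragm\'en-Lindel\"of principle, its supremum over the quadrant equals its supremum over the boundary. If this supremum were positive, it would be attained at a point $(r,0)$ with $0<r<R$, contradicting \eqref{bc}. Hence $T\le V$. Since $\mu_r\in\mathcal A$, we deduce from \eqref{leg} that
\[
\Phi_\sigma(s)\le\sup_{r\geq 0}\big(V(r,0)-4rs\big)\le\Phi_{\sigma_R}(s).
\]
By \eqref{layer}, $I(\sigma)\le I(\sigma_R)$.
\smallskip

\noindent\textit{Step 2: The equality case.}
If the energies are equal, then $\Phi_\sigma=\Phi_{\sigma_R}$, so $\max U^\sigma=\max U^{\sigma_R}$. Translate $\sigma$ so that $U^\sigma$ is maximal at the origin, and set
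\[
Y(r,y)=V(r,y)-\int U^\sigma(x,y)\dd\mu_r(x)\ \ge\ V(r,y)-T(r,y)\ \ge\ 0 .
\]
As $r\to0$, $Y(r,y)/4r$ tends to $U^{\sigma_R}(0,y)-U^\sigma(0,y)$, which is thus nonnegative. For $y=0$, the choice of origin then forces $U^\sigma(0)=U^{\sigma_R}(0)$. Call this common value $W-p_0$. By \eqref{gron} and \eqref{EL},
\[
W-U^\sigma(0,y)\le e^{ky}p_0,\qquad W-U^{\sigma_R}(0,y)=(1+ky)p_0+o(y).
\]
The function $Y$ is bounded and harmonic, and it vanishes for $r=0$. The Poisson formula for its odd extension in $r$ gives
\[
\frac y\pi\int_0^\infty\frac{r\,Y(r,0)}{(r^2+y^2)^2}\dd r=U^{\sigma_R}(0,y)-U^\sigma(0,y)\le o(y).
\]
Hence $Y(\cdot,0)\equiv0$. For $r=R$ this says that $\int u_R\,\sigma=1$, so $\sigma$ vanishes outside $D_R$. Integrating the hypothesis against $\sigma$ gives $I(\sigma)+\|\sigma\|_{L^2}^2/k\le W$. By the uniqueness in Lemma~\ref{basicN}, $\sigma=\sigma_R$. \qed

\subsection{Proof of Theorem~\ref{energy} when $d=2$}
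Here we compare the two potentials at points enclosing the same charge. The resulting inequality \eqref{DS} is a Robin counterpart of the Deift-Simon inequality for densities of states \cite{DS}.

On the closed upper half-plane, let
\[
F(z)=W+\frac1\pi\int\log(z-x)\,\sigma(x)\dd x=p+i\theta,
\]
so that $p=W-U^\sigma$ and $\theta(x,0)=\int_x^\infty\sigma$. For $y>0$, $\partial_x\theta=-\partial_yp=-P_y\sigma<0$, and $\theta(\cdot,y)$ maps $\R$ onto $(0,1)$. Let $A(t,y)$ be the value of $p$ at the point of height $y$ where $\theta=t$. The Cauchy-Riemann equations give $\partial_yA=(1+(\partial_tA)^2)\,\partial_yp$. By \eqref{gron},
\begin{equation}\label{hodo}
\partial_yA\le k\big(1+(\partial_tA)^2\big)A .
\end{equation}

Define $F_R,p_R,\theta_R,A_R$ in the same way from $\sigma_R$. By \eqref{EL}, the real part of $iF_R'-kF_R$ tends to $0$ on $(-R,R)$. By reflection, $F_R$ extends holomorphically across this interval, where $\partial_x\theta_R=-\sigma_R<0$. So $A_R$ is smooth on $(0,1)\times[0,\infty)$, and it satisfies \eqref{hodo} with equality for $y=0$.
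\smallskip

\noindent\textit{Step 1: For $\delta>0$, the function $Z(t,y)=A(t,y+\delta)-A_R(t,y)$ is nonnegative on $(0,1)\times[0,\infty)$.}
Write $Z=p(z)-p_R(z')$, where $\operatorname{Im}z=y+\delta$, $\operatorname{Im}z'=y$ and $\theta(z)=\theta_R(z')=t$. As $|z|\to\infty$,
\[
p(z)=W+\frac1\pi\log|z|+o(1),\qquad \sin\pi\theta(z)=(1+o(1))\frac{\operatorname{Im}z}{|z|},
\]
and the same holds for $p_R$ and $\theta_R$. Consider a sequence with $|z|\to\infty$. If $z'$ stays bounded, then $Z\to\infty$. If $|z'|\to\infty$, then $|z|\ge(1-o(1))|z'|$, so $\liminf Z\ge0$. Hence, if $m=\inf Z$ is negative, it is attained at some $(t_0,y_0)$, corresponding to points $z_0,z_0'$.

Suppose that $y_0>0$. The holomorphic function $h\mapsto F(z_0+h)-F_R(z_0'+h)$ equals $m$ at $0$, and all its real values near $0$ are at least $m$. It is constant by the open mapping theorem. This is impossible, since it tends to $0$ as $h\to i\infty$.

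Suppose that $y_0=0$. Then $\partial_tZ=0$ at $(t_0,0)$, and \eqref{hodo} gives $\partial_yZ\le k(1+(\partial_tA)^2)\,m<0$ there. This is again a contradiction.
\smallskip

\noindent\textit{Step 2: Conclusion.}
For all but countably many $t\in(0,1)$, the equation $\theta(x,0)=t$ has a unique solution $x(t)$. Define $x_R(t)$ similarly. Letting $\delta\to0$ in $Z(t,0)\ge0$ gives
\begin{equation}\label{DS}
p(x(t))\ge p_R(x_R(t))\quad\text{for a.e.\ }t\in(0,1).
\end{equation}
The map $t\mapsto x(t)$ sends the Lebesgue measure to $\sigma$. Integrating \eqref{DS}, we obtain $W-I(\sigma)\ge W-I(\sigma_R)$.

If the energies are equal, \eqref{DS} is an equality a.e. For $t<t'$, the hypothesis $\sigma\le kp$ then gives
\[
x(t)-x(t')\ge\int_t^{t'}\frac{\dd\tau}{k\,p(x(\tau))}=x_R(t)-x_R(t').
\]
Since $I(\sigma)=-\frac1\pi\iint\log|x(t)-x(t')|\dd t\dd t'$, equality must hold here for a.e.\ pair $(t,t')$. So $x-x_R$ is constant, and $\sigma$ is a translate of $\sigma_R$. \qed

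\subsection{Proof of Theorem~\ref{main}}
Let $\sigma$ be the minimizer for $(\omega,k)$, and let $R=R^N(\omega,k)$. By \eqref{EL}, $\sigma$ satisfies the hypothesis of Theorem~\ref{energy}. By \eqref{der}, $\partial_kR^N>0$ unless $\sigma$ is a translate of $\sigma_R$. In that case $\omega$ is a disk, because \eqref{EL} shows that $\{\sigma>0\}=\omega$ up to a null set. Conversely, $W(\omega,k)$ is unaffected by null sets, so $R^N$ is constant for a disk. \qed

\subsection{Proof of Corollary~\ref{range}}
The upper bound and its equality case follow from Theorem~\ref{main}. The lower bound is trivial if $k_2=\infty$. Otherwise, using the minimizer for $k_2$ as a competitor for $k_1$ gives $k_1W(\omega,k_1)<k_2W(\omega,k_2)$.

We show that ellipses realize all the remaining values. For $a\ge1$, let $\mathcal E_a$ be the ellipse with semi-axes $a$ and $1/a$, and let $\iota(a)$ be the energy of its uniform probability density. Then $\iota(a)\to0$ as $a\to\infty$, since this density equals $1/\pi$ and its mass in disks of any fixed radius tends uniformly to $0$.

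By a linear change of variables, $W(t\mathcal E_a,k)$ is continuous in $(t,a)$, and it decreases strictly from $\infty$ to $0$ in $t$. There is thus a continuous function $t(a)$ such that $\omega_a=t(a)\mathcal E_a$ satisfies the constraint, and $\omega_1=D_R$. Moreover
\[
\frac1{k\pi t(a)^2}\le W(\omega_a,k)\le\frac1{k\pi t(a)^2}+\frac{\iota(a)}{t(a)} .
\]
If $k_2<\infty$, the choice $k=k_2$ bounds $t(a)$ from below, and so $W(\omega_a,k_1)\to(k_2/k_1)W(D_R,k_2)$ as $a\to\infty$. If $k_2=\infty$, it shows that $t(a)\to0$, and so $C(\omega_a,k_1)\to0$. The intermediate value theorem completes the proof. \qed

\subsection{Proof of Proposition~\ref{bdd}}
Write $c_\e=\capR^N(\omega_\e,k_\e)$. Since $0\le\chi_\e\le1$, the function $\sigma_\e=k_\e(1-\chi_\e)/c_\e$ is a probability density on $\omega_\e$. We have $\chi_\e=c_\e G\sigma_\e$, where $G\sigma=\int G(\cdot,z)\sigma(z)\dd s(z)$. Hence $G\sigma_\e+\sigma_\e/k_\e=1/c_\e$ on $\omega_\e$. By convexity, $1/c_\e$ is the minimum of $\int\sigma\,G\sigma+\|\sigma\|^2_{L^2}/k_\e$ over the probability densities on $\omega_\e$.

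The classical boundary singularity of the Green's function is $G(z,z')=(1+o(1))N(z-z')/\gamma_0$ as $z,z'\to x_0$ in $\Gamma_N$. The projection changes lengths and areas near $x_0$ by factors $1+o(1)$. As the kernels and densities are nonnegative, $\gamma_0/c_\e=(1+o(1))W(\hat\omega_\e,k_\e/\gamma_0)$, uniformly.

Finally, $u_0-u_\e$ solves the same problem as $\chi_\e$, with data $k_\e u_0$ in place of $k_\e$. By the comparison principle it lies between $(\inf_{\omega_\e}u_0)\chi_\e$ and $(\sup_{\omega_\e}u_0)\chi_\e$. The expansion follows, since $\chi_\e(x)=c_\e(G(x,x_0)+o(1))$. \qed

\section{Proof of the result about patches in a Dirichlet boundary}\label{s6}

\noindent We prove Theorem~\ref{dir}. Here Schwarz symmetrization suffices, combined with the lifting of ball averages to a higher dimension, as in \cite{FV}. Fix $0<k<\infty$, let $\xi$ be the maximizer in \eqref{defE}, and let $R=R^D(\omega,k)$, so that $\int\xi=\int\xi_R$.
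\smallskip

\noindent\textit{Step 1: A pointwise inequality.}
Taking positive parts does not decrease $J$, so $\xi\ge0$. For $0\le\varphi\in H^{1/2}\cap L^1$ and $t>0$, the function $(\xi-t\varphi)_+$ is admissible, whence $J(\xi-t\varphi)\le J(\xi)$. The distribution $f=1-(\Lambda+k)\xi$ therefore satisfies $P_yf\ge0$. It vanishes in $\omega$, so $P_yf=O(y)$ locally uniformly in $\omega$. Integrating $\partial_y(e^{-ky}P_y\xi)=e^{-ky}(P_yf-1)$, we obtain
\begin{equation}\label{subD}
\xi\le e^{-ky}P_y\xi+(1-e^{-ky})/k ,
\end{equation}
with equality up to $O(y^2)$ locally uniformly in $\omega$. In particular $\xi$ is bounded, and it is continuous and positive in $\omega$. The same statements hold for $\xi_R$.
\smallskip

\noindent\textit{Step 2: Comparison of concentrations.}
Let $\xi^*$ be the symmetric decreasing rearrangement of $\xi$. Let $Z(r,y)$ be the mean of $P_y(\xi^*-\xi_R)$ over $D_r$, extended to $r=0$ by continuity. We have $Z(r,0)\le0$ for $r\ge R$. Integrating \eqref{subD} over sets of measure $|D_r|$ and using the Riesz rearrangement inequality, we get
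\[
Z(r,0)\le e^{-ky}Z(r,y)+O(y^2),\qquad0\le r<R .
\]
Ball means satisfy $Z_{rr}+\frac drZ_r+Z_{yy}=0$. So $Z$ is a bounded harmonic function on $\R^{d+1}\times(0,\infty)$, radial in the first variable, and $Z\le m:=\sup Z(\cdot,0)$. If $m>0$, it is attained at some $r<R$, and then $m\le e^{-ky}m+O(y^2)$, which is false for small $y$. Hence $\int_{D_r}\xi^*\le\int_{D_r}\xi_R$ for all $r$.
\smallskip

\noindent\textit{Step 3: Conclusion.}
The function $\xi^*$ is a superposition of indicator functions of centered disks. Therefore
\[
\|\xi\|_{L^2}^2=\int(\xi^*)^2\le\int\xi^*\xi_R\le\|\xi\|_{L^2}\|\xi_R\|_{L^2},
\]
and $\partial_kR^D\ge0$ by \eqref{der}. In case of equality $\xi^*=\xi_R$, so $\langle\Lambda\xi,\xi\rangle=E-k\|\xi\|^2_{L^2}=\langle\Lambda\xi^*,\xi^*\rangle$. A nonnegative function whose $H^{1/2}$ seminorm is unchanged by rearrangement is a translate of its rearrangement \cite[Theorem A.1]{FS}. As $\omega=\{\xi>0\}$ up to a null set, $\omega$ is a disk. \qed

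\section{Conclusion and perspectives}

\noindent We have shown that, measured by the radius of the equivalent disk, a patch looks larger and larger as its admittance increases, and that only disks keep the same size. This gives optimal bounds between Robin capacities at any two admittances, and hence optimal size estimates for small patches in a bounded domain.

Three questions remain open. The first is the extension of Theorem~\ref{main} to $d\ge4$: the subharmonicity argument of Lemma~\ref{edge} does not depend on the dimension, but Step 1 of Lemma~\ref{second} does. The second is a stability estimate, bounding the distance from $\omega$ to a disk by $R^N(\omega,k_2)-R^N(\omega,k_1)$. The third is the optimal upper bound for $C(\omega,k)$ when both the area and the electrostatic capacity are prescribed.

\end{document}
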